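\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
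\newcommand{\DL}{D$^4$L}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Optimal Rate of Decentralized Dictionary Learning\\ Over Time-Varying Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case round complexity of dictionary learning by $I$ agents whose directed network is strongly connected over every window of $B$ rounds. It is $\Theta(IB\,L\Gamma/\epsilon^2)$, where $\epsilon$ is the stationarity tolerance, $\Gamma$ is the initial gap, and $L$ bounds the curvature on the initial sublevel set. The \DL{} algorithm of Daneshmand et al.\ has a rate guarantee worse than $\epsilon^{-4}$, and we show that it can need exponentially many rounds in $I$. Our algorithm attains the optimal bound under the same assumptions on the problem and the network, without knowing $B$ or $L$. All its limit points are stationary, and for semialgebraic problems the whole sequence converges. It rests on a network-coding protocol that computes exact sums in $4IB$ rounds. Messages hold a constant number of dictionary-sized matrices and $O(I)$ further scalars; the memory holds a constant number of such matrices and $O(I^2)$ further scalars. The lower bound applies to all randomized first-order algorithms, with messages of any size.
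\end{abstract}

\section{Introduction and Motivation}

This paper settles the worst-case number of communication rounds needed to approach stationarity in the class of distributed Dictionary Learning (DL) problems introduced by \citet{DSSFS}. A group of $I\ge2$ agents seeks a common dictionary $\bD\in\R^{M\times K}$ and private codes $\bX_i\in\R^{K\times n_i}$ that solve
\begin{equation}\label{P}\tag{P}
\min_{\bD\in\mathcal D,\ \bX_i\in\mathcal X_i}\quad U(\bD,\bX)\triangleq\underbrace{\sum_{i=1}^I f_i(\bD,\bX_i)}_{\triangleq F(\bD,\bX)}+\sum_{i=1}^I g_i(\bX_i)+G(\bD).
\end{equation}
The smooth loss $f_i$ and the convex regularizer $g_i$ are known to agent $i$ only. The links are directed and change from round to round. They need only form a strongly connected graph over each window of $B$ rounds.

\citet{DSSFS} proposed the \DL{} algorithm for this setting and proved three things. The local copies of the dictionary agree asymptotically. At least one limit point is stationary, and all are if the $g_i$ are strongly convex and the proximal parameters satisfy a stability condition. Finally, with step-sizes proportional to $\nu^{-p}$, $p\in(1/2,1)$, the stationarity error in $\bD$ falls below $\epsilon$ within $O(\epsilon^{-2/(1-p)})$ iterations.

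The exponent in this rate exceeds $4$, and the bounds on the hidden constant are at least exponential in $IB$. Our goal is the best possible dependence on all of $\epsilon$, $I$ and $B$.

\subsection{Challenges and related works}

An optimal method has to overcome three obstacles:
\begin{enumerate}[label=(\roman*)]
\item gossip iterations on digraphs can mix exponentially slowly;
\item the agents know neither $B$ nor the future links, so they cannot set up a spanning tree or wait a prescribed number of rounds;
\item flooding all local gradients would avoid slow mixing, but it multiplies the message size and the memory by $I$.
\end{enumerate}

\noindent\textbf{Optimization over time-varying digraphs.}
Push-sum methods for these networks go back to \citet{NO}. \citet{SS} obtained the rate $O(\epsilon^{-2})$ for nonconvex composite problems, assuming globally Lipschitz gradients and no private variables. Their step-size and constants depend on the push-sum contraction factor, whose worst-case bound is exponentially close to one. \citet{LSY} recently removed the need to know out-degrees. Their agents know $I$ and their own indices, and append $I$ scalars to each message. They reach $O(\epsilon^{-2}\log(1/\epsilon))$ rounds for smooth unconstrained problems, again with a network constant whose worst-case bound is exponential in $IB$.

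\smallskip\noindent\textbf{Lower bounds.}
\citet{CDHS} proved that the order $\epsilon^{-2}$ is optimal for a single agent, using a chain of hidden directions. Decentralized bounds split such a chain between distant agents \citep{Scaman,SH,HY}. These bounds are matched, up to logarithms, on static undirected graphs \citep{SH} and for time-varying doubly stochastic weights \citep{HY}. We use the same two ideas, adapted to the constrained biconvex class \eqref{P}.

\smallskip\noindent\textbf{Network coding and exact summation.}
Random linear network coding disseminates $I$ packets over an always connected dynamic network in $O(I)$ rounds \citep{H,HK}. The work closest to our protocol is that of \citet{HM}, who showed that a relay needs to keep only one packet. In their scheme a node that decodes still stores $I$ packets, which here would be $I$ dictionaries. Our Lemma~\ref{lem:rank} adapts their argument to $B$-connected sequences, to real scalars, and to agents that receive only a weighted sum of their neighbors' messages. Making each agent responsible for one block of a sum is the reduce-scatter idea of parallel computing \citep{TRG}. On static graphs, \citet{SuHa} used generic weights to obtain exact consensus in finite time.

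\subsection{Major contributions}

We propose the CoDL (Coded Dictionary Learning) algorithm and prove the following.
\begin{itemize}
\item Its communication protocol computes successive exact sums of vectors of length $d$ at a cost of $4IB$ rounds each. It uses messages of length $O(d+I)$, memory $O(d+I^2)$, and no knowledge of $B$ (Theorem~\ref{th:sum}).
\item CoDL finds an $\epsilon$-stationary point of \eqref{P} in $O(IB\,L\Gamma/\epsilon^2)$ rounds and $O(L\Gamma/\epsilon^2)$ local gradient evaluations, up to an additive cost for learning $L$. All its limit points are stationary, without strong convexity of the $g_i$. Under the Kurdyka--{\L}ojasiewicz (KL) property the whole sequence converges (Theorem~\ref{th:main}).
\item No first-order algorithm improves on either bound by more than a constant factor (Theorem~\ref{th:lower}).
\item A sharper analysis of \DL{} could not give such a result, because \DL{} can need $2^{\Omega(I)}$ rounds even on a static digraph (Proposition~\ref{prop:slow}).
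\end{itemize}
The optimization step of CoDL is a standard backtracking proximal gradient step \citep{BT,KM}. The gain comes from the communication protocol. To our knowledge, matching upper and lower bounds over all $B$-strongly connected digraph sequences were not previously known for methods with messages and memory of this size.

\subsection{Paper Organization}

Sec.~\ref{sec:setup} gives the assumptions and Sec.~\ref{sec:design} the algorithm. Upper bounds are stated in Sec.~\ref{sec:conv} and lower bounds in Sec.~\ref{sec:lower}. Sec.~\ref{sec:concl} concludes. All proofs are in the Appendix.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\|\cdot\|_2$ for the operator norm. The canonical vectors are $\be_i$, and $\mathbf 1$ is the all-ones vector. Let $\bZ=(\bD,\bX)$ and $\mathcal Z=\mathcal D\times\mathcal X_1\times\dots\times\mathcal X_I$. Let $H$ equal $G+\sum_ig_i$ on $\mathcal Z$ and $+\infty$ elsewhere. The \emph{residual} of $\bZ\in\mathcal Z$ is
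\[
R(\bZ)\triangleq\operatorname{dist}\big(\mathbf 0,\ \nabla F(\bZ)+\partial H(\bZ)\big).
\]
The point $\bZ$ is \emph{stationary} if $R(\bZ)=0$, and \emph{$\epsilon$-stationary} if $R(\bZ)\le\epsilon$.

\section{Problem Setup and Motivating Examples}\label{sec:setup}

\subsection{Problem Assumptions}

Assumptions~\ref{A} and~\ref{B} are those of \citet{DSSFS}.

\begin{assumption}[On Problem \ref{P}]\label{A}
There are open convex sets $\mathcal O\supseteq\mathcal D$ and $\mathcal O_i\supseteq\mathcal X_i$ such that, for every $i$:
\begin{enumerate}[label=(A\arabic*)]
\item $f_i$ is twice continuously differentiable, bounded below and biconvex on $\mathcal O\times\mathcal O_i$;
\item $\nabla_{X_i}f_i(\bD,\cdot)$ is Lipschitz on $\mathcal X_i$, with a constant that depends continuously on $\bD\in\mathcal D$;
\item $\mathcal D$ and $\mathcal X_i$ are nonempty, closed and convex, and $\mathcal D$ is bounded;
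\item $G:\mathcal O\to\R$ is convex;
\item $g_i:\mathcal O_i\to\R$ is convex, and it is strongly convex if $\mathcal X_i$ is unbounded.
\end{enumerate}
\end{assumption}

Our upper bounds use neither biconvexity nor (A2). The instances in our lower bounds satisfy all five conditions.

\subsection*{Network topology}

Rounds are numbered $\nu=0,1,\dots$, and $(j,i)\in\mathcal E^\nu$ means that agent $j$ reaches agent $i$ in round $\nu$. A \emph{window} is a set of rounds $\{nB,\dots,(n+1)B-1\}$ with $n\ge0$ an integer.

\begin{assumption}[$B$-strong connectivity]\label{B}
The union of the edge sets $\mathcal E^\nu$ over any window is a strongly connected digraph on $\{1,\dots,I\}$.
\end{assumption}

\begin{assumption}[On the weights]\label{C}
In round $\nu$ each agent $j$ emits a vector $\mathbf m_j$, and agent $i$ obtains $\sum_ja^\nu_{ij}\mathbf m_j$. Here $a^\nu_{ij}>0$ if $j=i$ or $(j,i)\in\mathcal E^\nu$, and $a^\nu_{ij}=0$ otherwise. The graphs and weights do not depend on the random numbers drawn by the agents.
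\end{assumption}

This is the communication primitive of \DL. However, \DL{} also needs the weights to be column stochastic and bounded away from zero on the edges, and we need neither property. As in \DL, every agent knows $I$, $G$ and $\mathcal D$. Each agent also knows its own index; Remark~\ref{rem:labels} shows how to dispense with this.

\subsection{Motivating examples}

Sparse DL with an elastic net penalty has $f_i=\frac12\|\mathbf S_i-\bD\bX_i\|^2$ for a local data matrix $\mathbf S_i$. The regularizer $g_i$ combines the $\ell_1$ norm with a squared norm, and $\mathcal D$ bounds the norms of the atoms. Sparse PCA and non-negative sparse coding have the same form, with other constraints and regularizers. None of these losses has a globally Lipschitz gradient. All three problems satisfy Assumption~\ref{A} and are semialgebraic.

\section{Algorithmic Design}\label{sec:design}

CoDL is organized in \emph{sessions} $\ell=0,1,\dots$. In each session the agents compute the exact sum of one vector per agent. Step~1 explains which sums are needed, and Step~2 explains how they are computed.

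\subsection*{Step 1: Local Optimization}

Suppose that all agents hold the same $\bD$ and the same parameter $\tau>0$, and that they know $\nabla_DF(\bZ)$ and $U(\bZ)$. Agent $i$ computes
\begin{equation}\label{eq:trial}
\begin{aligned}
\bD^+&=\argmin_{\bD'\in\mathcal D}\ \langle\nabla_DF(\bZ),\bD'\rangle+\tfrac\tau2\|\bD'-\bD\|^2+G(\bD'),\\
\bX_i^+&=\argmin_{\bX_i'\in\mathcal X_i}\ \langle\nabla_{X_i}f_i(\bD,\bX_i),\bX_i'\rangle+\tfrac\tau2\|\bX_i'-\bX_i\|^2+g_i(\bX_i').
\end{aligned}
\end{equation}
The optimality conditions of \eqref{eq:trial} give
\begin{equation}\label{eq:xi}
\bXi\triangleq\nabla F(\bZ^+)-\nabla F(\bZ)-\tau(\bZ^+-\bZ)\ \in\ \nabla F(\bZ^+)+\partial H(\bZ^+).
\end{equation}
Agent $i$ can compute the block $\bXi_i$ of $\bXi$ that corresponds to $\bX_i$. Its input to the next session is
\begin{equation}\label{eq:input}
\bv_i=\Big(\nabla_Df_i(\bD^+,\bX_i^+),\ f_i(\bD^+,\bX_i^+)+g_i(\bX_i^+),\ \|\bX_i^+-\bX_i\|^2,\ \|\bXi_i\|^2\Big)\in\R^{MK+3}.
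\end{equation}
From $\sum_i\bv_i$ every agent obtains $\nabla_DF(\bZ^+)$, $U(\bZ^+)$, $\|\bZ^+-\bZ\|$ and $\|\bXi\|$. Hence all agents reach the same verdict on the test
\begin{equation}\label{eq:test}
U(\bZ^+)\le U(\bZ)-\tfrac\tau2\|\bZ^+-\bZ\|^2\qquad\text{and}\qquad\|\bXi\|\le2\tau\|\bZ^+-\bZ\|.
\end{equation}

\begin{algorithm}[ht]
\caption{Coded Dictionary Learning (CoDL), at agent $i$}\label{alg:codl}
\textbf{Initialization:} $\bD^0_{(i)}\in\mathcal D$, $\bX_i^0\in\mathcal X_i$, and $\tau=\tau^0$, where $\tau^0>0$ is arbitrary and common to all agents.
\begin{enumerate}[label=\texttt{S\arabic*.}]
\item In session $0$, sum the matrices $\bD^0_{(j)}$. Set $\bD$ to their mean and $\bX_i=\bX_i^0$.
\item In session $1$, sum the pairs $\big(\nabla_Df_j(\bD,\bX_j),\,f_j(\bD,\bX_j)+g_j(\bX_j)\big)$.
\item Compute \eqref{eq:trial}, and sum the vectors \eqref{eq:input} in a new session.
\item If \eqref{eq:test} holds, accept: $(\bD,\bX_i)\leftarrow(\bD^+,\bX_i^+)$. Otherwise reject: $\tau\leftarrow2\tau$. Go to \texttt{S3}.
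\end{enumerate}
\end{algorithm}

\subsection*{Step 2: Local Communications}

Let the inputs of a session have length at most $d$, and put $b=\lceil d/I\rceil$. Pad each input with zeros and cut it into $I$ blocks of length $b$, so that $\bv_j=(\bv_{j,1},\dots,\bv_{j,I})$. Agent $k$ is responsible for the block sum $\bsig_k\triangleq\sum_j\bv_{j,k}$.

Each agent keeps a single \emph{packet} $(\bc_i,\bp_i)\in\R^I\times\R^{Ib}$. The \emph{payload} $\bp_i$ is a linear combination of the inputs, and the \emph{header} $\bc_i$ lists its coefficients. The packets are mixed at random in every round. Agent $k$ archives the headers it sees together with only the $k$th block of each payload, so $I$ archived payload blocks take the space of one input. Once it has $I$ independent headers, it solves for $\bsig_k$. The block sums are then flooded, and together they again take the space of one input.

Agents may finish a session at different times. To keep sessions apart, a message has three \emph{slots}, indexed modulo $3$. Each slot has room for one packet and for $I$ pairs consisting of a flag and a block.

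\begin{algorithm}[ht]
\caption{Coded summation: one round of agent $i$ in session $\ell$}\label{alg:sum}
\textbf{On entering the session:} the packet is zero, the archive is empty, and no block sum is known.
\begin{enumerate}[label=\texttt{C\arabic*.}]
\item Draw $s_i,r_i,u_i$ independently and uniformly from $[0,1]$.
\item In slot $\ell$, send $s_i(\bc_i,\bp_i)$. For each $k$, also send $(1,\bsig_k)$ if $\bsig_k$ is known and $(0,\mathbf 0)$ otherwise. If $\ell\ge1$, send in slot $\ell-1$ all the block sums of session $\ell-1$, each with flag $1$. All other entries of the message are zero.
\item Let $(\tilde\bc,\tilde\bp)$ be the packet received in slot $\ell$. Update
\[
(\bc_i,\bp_i)\leftarrow(\tilde\bc,\tilde\bp)+r_i(\be_i,\bv_i)+u_i(\bc_i,\bp_i).
\]
\item If $\bc_i$ is not in the span of the archived headers, archive it with the $i$th block of $\bp_i$. Once the archive holds $I$ pairs $(\bc^{(m)},\mathbf q^{(m)})$, \emph{decode}: solve $\sum_m\lambda_m\bc^{(m)}=\mathbf 1$ and set $\bsig_i=\sum_m\lambda_m\mathbf q^{(m)}$.
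\item For each $k$, if the $k$th pair $(\theta,\mathbf w)$ received in slot $\ell$ has $\theta\ne0$, set $\bsig_k=\mathbf w/\theta$.
\item If all $I$ block sums are known, return them and start the next round in session $\ell+1$.
\end{enumerate}
\end{algorithm}

\noindent\textbf{Discussion.}
A message has $6I(b+1)\le6(d+2I)$ entries. The memory is $O(d+I^2)$, and so is the arithmetic per round if the archive is kept in reduced echelon form. For CoDL, $d=MK+3$. Up to a constant factor, the message size therefore equals that of \DL{} when $MK\ge I$, and so does the memory when $MK\ge I^2$. The private variables are never transmitted. Randomness affects only the duration of the sessions, not the sequence of accepted points.

\begin{remark}[Agents without indices]\label{rem:labels}
Indices can be generated under Assumption~\ref{C}. Agent $i$ draws $\theta_i$ uniformly from $[0,1]$. In an extra part of the message, it iterates $\mathbf y_i\leftarrow\sum_ja_{ij}^\nu\mathbf y_j$, starting from $\mathbf y_i=(1,\theta_i,\dots,\theta_i^{2I-1})$. Then $\mathbf y_i$ lists the moments of a positive measure supported on the $\theta_j$ of the agents that have reached $i$. Its $I\times I$ Hankel matrix is nonsingular exactly when this support has $I$ points, which almost surely holds after $(I-1)B$ rounds. Prony's linear system then yields $\prod_j(x-\theta_j)$. The agent takes the rank of $\theta_i$ among the roots as its index and enters session $0$, having sent zeros in the three slots until then. The cost is $(I-1)B$ rounds in total and $2I$ scalars per message.
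\end{remark}

\section{Convergence of CoDL}\label{sec:conv}

Let $t_\ell$ be the first round that all agents begin in session $\ell$ or later. In particular, $t_0=0$.

\begin{theorem}\label{th:sum}
Run Algorithm~\ref{alg:sum} under Assumptions~\ref{B} and~\ref{C}. The inputs of a session may depend on the results of earlier sessions.
\begin{enumerate}[label=(\alph*)]
\item \texttt{[Exactness]}: Every returned sum is exact. The session numbers of any two agents differ by at most one, and all agents begin round $t_\ell$ in session $\ell$.
\item \texttt{[Duration]}: With probability one, $t_\ell\le4IB\ell$ for all $\ell$.
\item \texttt{[Finite words]}: Suppose instead that the protocol runs over $\mathbb F_q$, for a prime $q\ge200I^2B^2$, with uniform draws from $\mathbb F_q$ and all nonzero weights equal to $1$. Then (a) still holds, and $\mathbb E[t_{\ell+1}-t_\ell]\le7IB$.
\end{enumerate}
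\end{theorem}
\begin{proof}See Appendix~\ref{app:sum}.\end{proof}

Like the analysis of \DL, our optimization results assume exact real arithmetic. Part (c) shows that the speed of the protocol does not come from infinite precision: fixed-point inputs with $w$ bits per entry are summed without error using words of $O(w+\log(IB))$ bits. This variant is the one to implement, because the real linear systems in \texttt{C4} may be ill conditioned.

Let $(\bD^\nu_{(i)},\bX_i^\nu)$ be the current point of agent $i$ at the beginning of round $\nu$. Put
\[
\overline\bD^\nu\triangleq\frac1I\sum_i\bD^\nu_{(i)},\qquad\bZ^\nu\triangleq(\overline\bD^\nu,\bX^\nu),\qquad e^\nu\triangleq\max_i\|\bD^\nu_{(i)}-\overline\bD^\nu\|_\infty .
\]
For fixed $\hat\tau_D,\hat\tau_X>0$, \citet{DSSFS} measure stationarity by $\Delta(\bZ)\triangleq\|\widehat\bZ-\bZ\|_\infty$, where
\[
\widehat\bZ\triangleq\argmin_{\bZ'}\ \langle\nabla F(\bZ),\bZ'\rangle+\tfrac{\hat\tau_D}2\|\bD'-\bD\|^2+\tfrac{\hat\tau_X}2\|\bX'-\bX\|^2+H(\bZ').
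\]
The function $\Delta$ is continuous on $\mathcal Z$ and vanishes exactly at the stationary points. For any $\bXi\in\nabla F(\bZ)+\partial H(\bZ)$, monotonicity of $\partial H$ gives $\min(\hat\tau_D,\hat\tau_X)\|\widehat\bZ-\bZ\|^2\le\langle\bXi,\bZ-\widehat\bZ\rangle$. Hence
\begin{equation}\label{eq:DR}
\Delta(\bZ)\le R(\bZ)/\min(\hat\tau_D,\hat\tau_X).
\end{equation}
By Assumption~\ref{A}, the set $\mathcal S\triangleq\{\bZ\in\mathcal Z:U(\bZ)\le U(\bZ^0)\}$ is compact. The following quantities are therefore finite:
\[
L\triangleq\max_{\bZ\in\mathcal S}\|\nabla^2F(\bZ)\|_2,\qquad\Gamma\triangleq U(\bZ^0)-\min_{\mathcal Z}U,\qquad\bar\tau\triangleq\max(\tau^0,2L).
\]

\begin{theorem}\label{th:main}
Run CoDL under Assumptions~\ref{A}--\ref{C}, with any $\tau^0>0$. The following hold with probability one.
\begin{enumerate}[label=(\alph*)]
\item \texttt{[Consensus]}: $e^\nu\to0$, and $e^{t_\ell}=0$ for every $\ell\ge1$.
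\item \texttt{[Convergence]}: The sequence $\{\bZ^\nu\}$ is bounded, $U(\bZ^\nu)$ converges, and $\Delta(\bZ^\nu)\to0$. Thus every limit point is stationary. If $F+H$ has the KL property, and in particular if it is semialgebraic, then $\{\bZ^\nu\}$ converges.
\item \texttt{[Rate]}: For $\epsilon>0$, let
\[
N_\epsilon\triangleq3+\log_2\frac{\bar\tau}{\tau^0}+\frac{8\bar\tau\Gamma}{\epsilon^2}.
\]
There is a round $\nu\le4IB\,N_\epsilon$ with $e^\nu=0$ and $R(\bZ^\nu)\le\epsilon$. By then each agent has evaluated $(f_i,\nabla f_i)$, and has solved \eqref{eq:trial}, at most $N_\epsilon$ times.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

By \eqref{eq:DR}, the hitting times $T_{D,\epsilon}$ and $T_{X,\epsilon}$ of \citet{DSSFS}, which concern the two components of $\Delta$, are both $O(IB/\epsilon^2)$ for CoDL. The hidden constant does not depend on the graphs or the weights. Since $R(\bZ^+)\le\|\bXi\|$ and every agent knows $\|\bXi\|$, the agents can also recognize an $\epsilon$-stationary point.

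\section{Lower Bounds}\label{sec:lower}

We allow a very general \emph{first-order algorithm}. The agents know the whole graph sequence and all the problem data except the losses, and they may share random bits. In each round, agent $i$ makes up to $Q$ adaptive calls to an oracle that returns $(f_i,\nabla f_i)$ at a feasible point. It then sends arbitrary messages along its outgoing edges. The \emph{output} of a round is a point of $\mathcal Z$, computed in any way from everything that all the agents have seen.

\begin{theorem}\label{th:lower}
There is an absolute constant $c_0>0$ with the following property. Let $I\ge2$, $B,Q\ge1$ and $L,\Gamma,\epsilon>0$ satisfy $T\triangleq\lfloor c_0L\Gamma/\epsilon^2\rfloor\ge2$. There are a graph sequence satisfying Assumption~\ref{B} and a finite family of instances satisfying Assumption~\ref{A}, with $\bZ^0=\mathbf 0$, $\|\nabla^2F\|_2\le L$ on $\mathcal Z$, and $U(\mathbf 0)-\min_{\mathcal Z}U\le\Gamma$, such that:
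\begin{enumerate}[label=(\alph*)]
\item \texttt{[Rounds]}: For every first-order algorithm there is an instance in the family on which, with probability at least $1/2$, none of the outputs of the first $(T-1)(I-1)B$ rounds is $\epsilon$-stationary.
\item \texttt{[Oracle calls]}: The same conclusion holds for the final output of any algorithm in which every agent makes fewer than $T/2$ calls, whatever the number of rounds.
\end{enumerate}
In both cases the outputs in question also satisfy $\Delta>\epsilon/L$, for $\hat\tau_D=\hat\tau_X=L$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

The dimension $M$ of these instances depends on the other parameters and can be taken arbitrarily large, in particular larger than $I^2$. Theorem~\ref{th:main}(c), with $\tau^0$ equal to the curvature bound of the class, gives the matching upper bounds.

\begin{corollary}
Consider the instances of \eqref{P} with curvature at most $L$ on $\mathcal S$ and initial gap at most $\Gamma$, in arbitrary dimension, over all $B$-strongly connected sequences. If $L\Gamma/\epsilon^2\ge2/c_0$, the worst-case complexity of finding an $\epsilon$-stationary point is $\Theta(IB\,L\Gamma/\epsilon^2)$ rounds and $\Theta(L\Gamma/\epsilon^2)$ oracle calls per agent. CoDL attains both bounds simultaneously.
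\end{corollary}

The next result shows that the exponential constants in the analysis of \DL{} reflect its actual behavior. It uses the weights that \citet{DSSFS} suggest for digraphs: each agent splits its message equally among itself and its out-neighbors.

\begin{proposition}\label{prop:slow}
For every even $I\ge4$ there are a static strongly connected digraph and an instance of \eqref{P} with $M=K=1$ and linear losses for which the following holds. Start \DL{} at zero, with any step-sizes $\gamma^\nu\in(0,1]$ and any proximal parameters $\tau_{D,i}^\nu\ge\underline\tau>0$. Then, for $\hat\tau_D=1$,
\[
\Delta(\bZ^\nu)+e^\nu\ge\tfrac12\qquad\text{for all }\nu\le\sqrt{\underline\tau/24}\;2^{I/4}.
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:slow}.\end{proof}

On the same instance, CoDL with $\tau^0=1$ reaches the exact solution in three sessions, that is, within $12I$ rounds.

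\section{Conclusions}\label{sec:concl}

The worst-case cost of decentralized dictionary learning over $B$-strongly connected digraphs is $\Theta(IB\,L\Gamma/\epsilon^2)$ rounds, and it can be attained without knowing $B$ or $L$. Two questions remain open. First, we do not know whether the $O(I)$ header and the $O(I^2)$ archive can be avoided; this matters when the dictionary is small compared with the network. Second, our optimality is in the worst case. A session always takes at least $I$ rounds, so gossip methods can be faster on networks that mix rapidly.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{th:sum}}\label{app:sum}

\subsubsection*{Step 1--Exactness}

We show by induction on the rounds that:
\begin{enumerate}[label=(\roman*)]
\item the session numbers differ by at most one;
\item every packet of session $\ell$ satisfies $\bp_i=\sum_jc_{ij}\bv_j$, and $c_{ij}=0$ unless agent $j$ has executed a round of session $\ell$;
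\item a block sum $\bsig_k$ is known to an agent only after agent $k$ has decoded it, and its value is correct.
\end{enumerate}
By (i), the messages of a round carry data from at most three consecutive sessions. Hence the slot read by an agent in session $\ell$ contains data of session $\ell$ only. The update \texttt{C3} is linear, so it preserves (ii).

By (ii), the pairs archived by agent $k$ satisfy $\mathbf q^{(m)}=\sum_jc^{(m)}_j\bv_{j,k}$. Thus \texttt{C4} returns $\sum_j\bv_{j,k}=\bsig_k$. The $k$th pair received in \texttt{C5} equals $(\theta,\theta\bsig_k)$, where $\theta$ is the total weight of the in-neighbors that know $\bsig_k$. This weight is nonzero exactly when there is such a neighbor. (Over $\mathbb F_q$ it is a count between $0$ and $I<q$.) This proves (iii).

Decoding requires headers that span the whole space. By (ii), it can happen only when every agent has executed a round of session $\ell$. So an agent can leave session $\ell$ at the end of round $\nu$ only if $\nu\ge t_\ell$. This preserves (i), and it shows that all agents begin round $t_\ell$ in session $\ell$. Part (a) follows.

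\subsubsection*{Step 2--The headers reach full rank}

While all agents are in the same session, the headers obey
\begin{equation}\label{eq:rec}
\bc_i^{t+1}=\sum_ja_{ij}^ts_j^t\bc_j^t+r_i^t\be_i+u_i^t\bc_i^t .
\end{equation}

\begin{lemma}\label{lem:rank}
Run \eqref{eq:rec} for $N$ consecutive windows, starting from arbitrary fixed headers. Say that the run \emph{fails} if, for some agent $k$, the $NB$ new headers of agent $k$ do not span the whole space.
\begin{enumerate}[label=(\alph*)]
\item Over $\R$, with $N=3I-1$, the run fails with probability zero.
\item Over $\mathbb F_q$, as in Theorem~\ref{th:sum}(c) and with $N=5I$, the run fails with probability at most $1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the run fails at agent $k$. Choose $\bmu\ne\mathbf 0$ orthogonal to all new headers of agent $k$, scaled so that $\mu_{i_0}=1$ for some $i_0$. Put $z_i^t=\bmu^\top\bc_i^t$ and $W^t=\{i:z_i^t\neq0\}$. Then $k\notin W^t$ at all times after the initial one, and
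\begin{equation}\label{eq:z}
z_i^{t+1}=\sum_j(a_{ij}^tz_j^t)\,s_j^t+\mu_i\,r_i^t+z_i^t\,u_i^t .
\end{equation}
The right-hand side is a linear form in the draws of round $t$. Its coefficients depend only on $\bmu$ and on earlier rounds. Call $(i,t)$ a \emph{cancellation} if this form has a nonzero coefficient and yet $z_i^{t+1}=0$.

Order the draws by round. Within a round, list all the $s_j^t$ first, then the $r_j^t$, then the $u_j^t$. A cancellation \emph{pins} the last draw that has a nonzero coefficient in its form. A pinned draw $\omega$ satisfies $\alpha\omega+\alpha'=0$ with $\alpha\ne0$, where $\alpha$ and $\alpha'$ are polynomials in $\bmu$ and in the draws preceding $\omega$. Let $m$ be the number of distinct pinned draws. We claim that
\begin{equation}\label{eq:count}
N\le2m+I-1 .
\end{equation}

If $i\in W^t\setminus W^{t+1}$, then $(i,t)$ is a cancellation that pins $u_i^t$. So there are at most $m$ exits from the set $W^t$ during the run. The final set has at most $I-1$ elements, so there are at most $m+I-1$ entries into it. Also, at most $m$ windows contain a cancellation.

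Consider a window with no cancellation. During it, $W^{t+1}$ contains $W^t$, the out-neighbors of $W^t$, and $i_0$. Let $W$ be the set at the start of the window. If $W$ is empty, then $i_0$ enters. Otherwise $W$ is nonempty, and it omits $k$ because the sets increase during the window. By Assumption~\ref{B}, some edge leaves $W$ during the window, and the head of this edge enters. So every window without a cancellation contains an entry, and \eqref{eq:count} follows.

\emph{(a)} Here \eqref{eq:count} gives $m\ge I$. Let $n$ be the total number of draws. Fix $i_0$, a set of $I$ draws, and for each of them the pair $(i,t)$ that pins it. There are finitely many such choices.

Given one choice, take as parameters the other $n-I$ draws and the $I-1$ remaining entries of $\bmu$. The substitutions $\omega=-\alpha'/\alpha$, carried out in order, express the $I$ chosen draws in terms of these parameters. This defines a smooth map from an open subset of $\R^{n-1}$ into $\R^n$, and its image has Lebesgue measure zero. Every failing vector of draws lies in one of these finitely many images.

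\emph{(b)} Here \eqref{eq:count} gives $m\ge2I$. Fix $k$, $\bmu$, and $2I$ of the $5I^2B$ pairs $(i,t)$. Reveal the draws in order. The draw that $(i,t)$ would pin is determined before round $t$, and only one of its $q$ values produces a cancellation. So the probability that the chosen pairs are cancellations pinning distinct draws is at most $q^{-2I}$. By a union bound, the probability of failure is at most
\[
I\,q^I\binom{5I^2B}{2I}q^{-2I}\le I\Big(\frac{49I^2B^2}{q}\Big)^I\le I\,4^{-I}\le\frac18 .\qedhere
\]
\end{proof}

\subsubsection*{Step 3--Duration of a session}

Suppose that all agents are in session $\ell$ or later at the start of some window, and condition on the past. By (iii), no agent leaves session $\ell$ until all agents have decoded. Until then the headers follow \eqref{eq:rec}. By Lemma~\ref{lem:rank}(a), all agents have almost surely decoded after $3I-1$ windows.

From then on, each $\bsig_k$ is known to at least one agent. As long as some agent is still in session $\ell$, (i) and \texttt{C2} ensure that every agent that knows $\bsig_k$ keeps sending it. By Assumption~\ref{B}, each window adds an agent that knows $\bsig_k$, until all do. So after $I-1$ further windows all agents have left session $\ell$. Induction gives $t_\ell\le(4I-2)B\ell$, which proves (b).

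Over $\mathbb F_q$, each successive group of $5I$ windows completes the decoding with conditional probability at least $7/8$. The expected number of windows spent on decoding is thus at most $40I/7<6I$. Waiting for the first full window and flooding add at most $I$ windows. This proves (c). \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

By Theorem~\ref{th:sum}, almost surely all sessions end and return exact sums. The agents therefore generate a common sequence of trial points. Let $\bZ^{[0]}=\bZ^0$, and let $\bZ^{[1]},\bZ^{[2]},\dots$ be the accepted points. By \eqref{eq:test}, they all lie in $\mathcal S$.

\subsubsection*{Step 1--Acceptance of the trial points}

\begin{lemma}\label{lem:acc}
If $\bZ\in\mathcal S$ and $\tau\ge L$, then \eqref{eq:test} holds.
\end{lemma}
\begin{proof}
Put $\bV=\bZ^+-\bZ$. If $\bV=\mathbf 0$ there is nothing to prove, so assume otherwise. Since $-\nabla F(\bZ)-\tau\bV\in\partial H(\bZ^+)$, we have
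\[
\langle\nabla F(\bZ),\bV\rangle+H(\bZ^+)-H(\bZ)\le-\tau\|\bV\|^2.
\]
By convexity of $H$, for $t\in[0,1]$,
\[
U(\bZ+t\bV)-U(\bZ)\le-t\tau\|\bV\|^2+\big[F(\bZ+t\bV)-F(\bZ)-t\langle\nabla F(\bZ),\bV\rangle\big].
\]
Let $t^*$ be the largest $t\in[0,1]$ such that the segment from $\bZ$ to $\bZ+t\bV$ lies in $\mathcal S$. The bracket is $o(t)$, so $t^*>0$. At $t=t^*$ the bracket is at most $L(t^*)^2\|\bV\|^2/2$. Hence
\[
U(\bZ+t^*\bV)\le U(\bZ)-t^*\tfrac\tau2\|\bV\|^2<U(\bZ^0).
\]
Continuity of $U$ on $\mathcal Z$ now forces $t^*=1$, which gives the first inequality in \eqref{eq:test}. The whole segment lies in $\mathcal S$, so $\|\bXi\|\le(L+\tau)\|\bV\|$. This gives the second.
\end{proof}

Consequently $\tau^0\le\tau\le\bar\tau$ throughout, and at most $\log_2(\bar\tau/\tau^0)$ trials are rejected.

\subsubsection*{Step 2--Rate}

Let $\bXi^{[k+1]}$ be the vector \eqref{eq:xi} of the step from $\bZ^{[k]}$ to $\bZ^{[k+1]}$. By \eqref{eq:xi} and \eqref{eq:test},
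\begin{equation}\label{eq:key}
R(\bZ^{[k+1]})^2\le\|\bXi^{[k+1]}\|^2\le4\tau^2\|\bZ^{[k+1]}-\bZ^{[k]}\|^2\le8\bar\tau\big(U(\bZ^{[k]})-U(\bZ^{[k+1]})\big).
\end{equation}
Summing gives $\sum_{k\ge1}\|\bXi^{[k]}\|^2\le8\bar\tau\Gamma$. So $\|\bXi^{[k]}\|\le\epsilon$ for some $k\le1+8\bar\tau\Gamma/\epsilon^2$.

Counting the two initial sessions and the rejected trials, the agents hold this point when they enter some session $\ell\le N_\epsilon$. By Theorem~\ref{th:sum}, they all hold it at the beginning of round $t_\ell\le4IB\ell$. Each of the sessions $1,\dots,\ell$ requires one evaluation of $(f_i,\nabla f_i)$ and at most one solution of \eqref{eq:trial}. This proves (c). Theorem~\ref{th:sum}(a) also gives $e^{t_\ell}=0$ for every $\ell\ge1$.

\subsubsection*{Step 3--Asymptotic convergence}

The values $U(\bZ^{[k]})$ decrease to a finite limit. By \eqref{eq:test}, $\delta_k\triangleq\|\bZ^{[k+1]}-\bZ^{[k]}\|\to0$. By \eqref{eq:key} and \eqref{eq:DR}, $\Delta(\bZ^{[k]})\to0$.

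For $\nu\ge t_1$, Theorem~\ref{th:sum}(a) gives an index $k(\nu)\to\infty$ such that every agent holds its part of $\bZ^{[k(\nu)]}$ or of $\bZ^{[k(\nu)+1]}$. Hence
\[
e^\nu\le\delta_{k(\nu)}\qquad\text{and}\qquad\|\bZ^\nu-\bZ^{[k(\nu)]}\|\le\delta_{k(\nu)}.
\]
The functions $U$ and $\Delta$ are uniformly continuous on bounded subsets of $\mathcal Z$. This proves (a) and all of (b) except its last sentence.

For that sentence we use Theorem~2.9 of \citet{ABS}, which states the following. Let $\Phi$ be proper and lower semicontinuous, and let a sequence satisfy, for some $a_1,a_2>0$ and all $k$,
\[
\Phi(x^{k+1})+a_1\|x^{k+1}-x^k\|^2\le\Phi(x^k),\qquad\operatorname{dist}(0,\partial\Phi(x^{k+1}))\le a_2\|x^{k+1}-x^k\|.
\]
Suppose that a subsequence converges to a point $\tilde x$, that the values of $\Phi$ along it converge to $\Phi(\tilde x)$, and that $\Phi$ has the KL property at $\tilde x$. Then the whole sequence converges to $\tilde x$.

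Take $\Phi=F+H$. By \eqref{eq:xi} and \eqref{eq:test}, the sequence $\{\bZ^{[k]}\}$ satisfies the two inequalities with $a_1=\tau^0/2$ and $a_2=2\bar\tau$. The subsequence exists because $\mathcal S$ is compact and $U$ is continuous on it. Thus $\{\bZ^{[k]}\}$ converges, and so does $\{\bZ^\nu\}$. \qed

\subsection{Proof of Theorem~\ref{th:lower}}\label{app:lower}

\subsubsection*{Step 1--The instances}

We first build normalized instances. Take $K=1$, write $\bd\in\R^M$ for the dictionary, and let
\[
\mathcal D=\{\bd\in[0,1]^M:\mathbf 1^\top\bd\le T+1\},\qquad\mathcal O=(-1,2)^M.
\]
Fix a nondecreasing $C^2$ function $\psi$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. For an injection $\pi:\{1,\dots,T\}\to\{1,\dots,M\}$, define the \emph{links}
\[
h_1(\bd)=-d_{\pi(1)},\qquad h_j(\bd)=-\psi(d_{\pi(j-1)})\,d_{\pi(j)}\quad(2\le j\le T).
\]
Let $h_{\rm odd}$ and $h_{\rm even}$ be the sums of the odd and the even links, and let $h=h_{\rm odd}+h_{\rm even}$. Links of the same parity involve disjoint coordinates. So the Hessians of $h_{\rm odd}$ and $h_{\rm even}$ have norm at most some absolute constant $\beta\ge1$ on $\mathcal O$.

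Agent $1$ \emph{owns} the odd links and agent $I$ owns the even ones:
\[
f_1(\bd,\bx_1)=h_{\rm odd}(\bd)+\tfrac\beta2\|\bd-\bx_1\|^2,\qquad f_I(\bd,\bx_I)=h_{\rm even}(\bd)+\tfrac\beta2\|\bd-\bx_I\|^2 .
\]
Their private variables range over $[0,1]^M$. The other agents have $f_i=0$ and $\mathcal X_i=\{0\}$. All regularizers are zero. The quadratic terms make the losses biconvex, and Assumption~\ref{A} holds. Moreover, $\|\nabla^2F\|_2\le2\beta+3\beta=5\beta$, $U(\mathbf 0)=0$, and $U\ge-T$ on $\mathcal Z$.

\begin{lemma}\label{lem:big}
Let $\hat\tau_D=\hat\tau_X=5\beta$. If $\bZ\in\mathcal Z$ has $d_{\pi(T)}<1/2$, then $\Delta(\bZ)\ge1/(30\beta)$.
\end{lemma}
\begin{proof}
Put $\delta=\Delta(\bZ)$. For $i\in\{1,I\}$ we have $\hat\bx_i=\bx_i+(\bd-\bx_i)/5$. So $\boldsymbol\eta\triangleq(2\bd-\bx_1-\bx_I)/5$ satisfies $\|\boldsymbol\eta\|_\infty\le2\delta$. The point $\hat\bd$ is a projection onto $\mathcal D$, and therefore
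\[
\hat d_m=P_{[0,1]}\Big(d_m-\frac{\partial_mh(\bd)}{5\beta}-\eta_m-\lambda\Big)
\]
for some $\lambda\ge0$, with $\mathbf 1^\top\hat\bd=T+1$ if $\lambda>0$. In the latter case, some $m$ outside the range of $\pi$ has $\hat d_m>0$. For this $m$ we have $\partial_mh=0$, and so $\hat d_m\le d_m-\eta_m-\lambda$. Thus $\lambda\le3\delta$ in all cases.

Now let $j$ be the first index with $d_{\pi(j)}<1/2$, and let $m=\pi(j)$. Link $j$ contributes $-1$ to $\partial_mh(\bd)$, and link $j+1$, if there is one, contributes a nonpositive amount. Hence
\[
\delta\ge\hat d_m-d_m\ge\min\Big\{\frac12,\ \frac1{5\beta}-5\delta\Big\},
\]
which gives the claim.
\end{proof}

To obtain the final instances, put $\rho=60\beta\epsilon/L$. Multiply all the sets by $\rho$, and replace $f_i$ by $\frac{L\rho^2}{5\beta}f_i(\cdot/\rho)$. The Hessian of $F$ then has norm at most $L$. The initial gap is at most $720\beta\epsilon^2T/L$, which is at most $\Gamma$ for $c_0=1/(720\beta)$. With $\hat\tau_D=\hat\tau_X=L$, the merit function $\Delta$ is $\rho$ times the normalized one.

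So the points covered by Lemma~\ref{lem:big} have $\Delta\ge2\epsilon/L$, and $R\ge2\epsilon$ by \eqref{eq:DR}. It remains to show, for the normalized instances, that the outputs have $d_{\pi(T)}<1/2$.

\subsubsection*{Step 2--The chain is discovered slowly}

Let the edges of the bidirectional path $1,2,\dots,I$ be present in the last round of each window, with no edges in the other rounds. Assumption~\ref{B} holds. Put $\nu_j=(j-1)(I-1)B$. Information created at one end of the path in round $\nu_j$ or later cannot affect the oracle calls made at the other end before round $\nu_{j+1}$.

Fix the random bits of the algorithm, and choose $\pi$ uniformly at random. Consider a \emph{modified run} in which the oracle omits link $j$ before round $\nu_j$, for every $j$. This run has two properties.
\begin{itemize}
\item For $1\le j<T$, the points queried before round $\nu_{j+1}$ by the owner of link $j+1$ depend only on $\pi(1),\dots,\pi(j-1)$. Indeed, link $j$ belongs to the opposite end and appears only in round $\nu_j$, and the later links are still absent.
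\item The outputs of the rounds before $\nu_T$ depend only on $\pi(1),\dots,\pi(T-1)$.
\end{itemize}
Call the modified run \emph{good} if every point in the first item has $d_{\pi(j)}<1/4$ and every output in the second has $d_{\pi(T)}<1/4$.

A point of $\mathcal D$ has at most $4(T+1)$ entries that are $1/4$ or larger. Given $\pi(1),\dots,\pi(j-1)$, the index $\pi(j)$ is uniform on more than $M-T$ values. There are at most $TQ\nu_T$ conditions to check. So the run is good except with probability at most $4(T+1)TQ\nu_T/(M-T)$, which is at most $1/2$ for large $M$.

In a good run, every omitted link vanishes identically near every point at which its owner calls the oracle. By induction on the calls, the true run then coincides with the modified run before round $\nu_T$. Averaging over the random bits, we find one $\pi$ for which the run is good with probability at least $1/2$. Lemma~\ref{lem:big} now gives (a).

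For (b), number the calls of agents $1$ and $I$ in chronological order; there are fewer than $T$ of them. In the modified run, omit link $j$ before the $j$th call. The $n$th query then depends only on $\pi(1),\dots,\pi(n-1)$, and the output depends only on $\pi(1),\dots,\pi(T-1)$. Call the run good if, for every $n$, the $n$th query has $d_{\pi(j)}<1/4$ for all $j\ge n$, and if the output has $d_{\pi(T)}<1/4$. These are at most $T^2$ conditions, and the same argument applies. \qed

\subsection{Proof of Proposition~\ref{prop:slow}}\label{app:slow}

Write $I=2m$. Take the directed cycle $1\to2\to\dots\to2m\to1$. Add an edge from each of $2,\dots,m$ to $1$, and from each of $m+2,\dots,2m$ to $m+1$. Let $\mathbf A$ be the column-stochastic matrix of equal-split weights. Let $\mathcal D=[0,1]$, $\mathcal X_i=\{0\}$ and $f_{m+1}(D,X_{m+1})=-D$, with all other functions zero.

The gradients are constant. For either choice of surrogate, \DL{} therefore reduces to
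\begin{gather*}
\widetilde D_j^\nu=P_{[0,1]}\big(D_j^\nu-I\Theta_j^\nu/\tau_{D,j}^\nu\big),\qquad
\phi_i^{\nu+1}=\sum_ja_{ij}\phi_j^\nu,\qquad
\phi_i^{\nu+1}\Theta_i^{\nu+1}=\sum_ja_{ij}\phi_j^\nu\Theta_j^\nu,\\
\phi_i^{\nu+1}D_i^{\nu+1}=\sum_ja_{ij}\phi_j^\nu\big(D_j^\nu+\gamma^\nu(\widetilde D_j^\nu-D_j^\nu)\big),
\end{gather*}
started from $\boldsymbol\phi^0=\mathbf 1$, $\boldsymbol\Theta^0=-\be_{m+1}$ and $D_i^0=0$.

Let $p_i^\nu$ be the probability that the random walk with transition matrix $\mathbf A^\top$, started at $m+1$, is at $i$ after $\nu$ steps. Then $\phi_i^\nu\Theta_i^\nu=-p_i^\nu$, so $\phi_j^\nu(\widetilde D_j^\nu-D_j^\nu)\le Ip_j^\nu/\underline\tau$. By induction,
\[
\phi_i^\nu D_i^\nu\le\nu Ip_i^\nu/\underline\tau .
\]

An excursion of the walk from $m+1$ reaches vertex $1$ before returning with probability $2^{1-m}$. At most $\nu$ excursions start within $\nu$ steps, so $p_1^\nu\le\nu2^{1-m}$.

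The graph is invariant under a shift by $m$, so $\phi_1^\nu+\dots+\phi_m^\nu=m$ at all times. Each of the vertices $1,\dots,m$ sends at least a third of its mass to vertex $1$. Thus $\phi_1^\nu\ge m/3$ for $\nu\ge1$, and
\[
D_1^\nu\le12\,\nu^2\,2^{-m}/\underline\tau .
\]
This is at most $1/2$ in the stated range of $\nu$. Finally, $\Delta(\bZ^\nu)=1-\overline D^\nu$ and $e^\nu\ge\overline D^\nu-D_1^\nu$. Their sum is at least $1-D_1^\nu\ge1/2$. \qed

\end{document}
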